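# Dynamical localization beyond the cantori border in the quantum stadium map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum map of the nearly circular Bunimovich stadium when the flux through the classical cantori amounts to $\kappa\ge1$ quanta. For typical initial momenta, and up to stretched exponential times, we prove that the localization length is at most $k\kappa^{14}$, where $k$ is the kick strength, apart from an arbitrarily small power of the deformation. The proof uses a Talbot revival near the separatrices of the classical resonances. In billiard variables, the map is shown to be localized up to $E\sim\epsilon^{-22/7}$, a power above the cantori border $E\sim\epsilon^{-3}$.

## I. Introduction

Almost fifty years ago the quantum kicked rotator was found to stop diffusing [1], and soon afterwards its localization length was estimated by the classical diffusion rate [2]. This estimate has proved hard to justify for a deterministic map, since it concerns times far beyond the Ehrenfest time.

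The stadium with unit radius and straight segments $2\epsilon\ll1$ is a good place to try. At energy $E$, its dynamics in angular momentum is modelled [3,4] by

$$U=e^{-iT\hat n^2/2}\,e^{-ik|\cos\theta|},\qquad k=2\epsilon\sqrt{2E},\quad T=2/\sqrt{2E},\tag{1}$$

with $\hat n=-i\partial_\theta$. We put

$$K=kT,\qquad \kappa=k\sqrt K .$$

The classical motion depends only on $K=4\epsilon$, and diffuses at the rate $D\propto k\kappa$ [3,5]. Borgonovi, Conti, Rebuzzi, Hu and Li [4] found numerically that a packet started at $n=0$ reaches a width $k/T$, $\sqrt{k/T}$ or $D$ as $k$ increases. They expected localization up to $E\sim\epsilon^{-5}$. Prange, Narevich and Zaitsev [6] described the first two regimes by a formal quasiclassical expansion.

Casati and Prosen [7] found a further border at $\kappa\sim1$, that is $E\sim\epsilon^{-3}$. Its role for the map was left open in Ref. [4]. The parameter $\kappa$ measures the flux through a cantorus in units of Planck's constant. For $\kappa\ll1$ the cantori are expected to block the quantum motion, while for $\kappa\gg1$ they become transparent [8,9]. Localization must then come from interference among many open channels.

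The rigorous results we know of do not reach this regime. Bourgain [10] treated small analytic kicks. The recent all-coupling theorems [11] concern nearest-neighbor operators. For singular kicks there is a nonlinear sigma model [12].

In this paper we prove, for the deterministic map (1), a bound on the localization length that is polynomial in the number of open channels. Section II states the result and reduces it to two lemmas. Section III brings the map to a normal form near a resonance, and Section IV constructs a quantum barrier there. Section V shows that barriers imply localization. Section VI discusses the borders for the stadium.

## II. The quantum map and its barriers

Let $U_\beta=e^{-i\beta\hat n}U$. Up to a phase,

$$e^{-im\theta}U_\beta e^{im\theta}=U_{\beta+Tm},\tag{2}$$

so $\beta$ plays the role of the initial momentum. Since the tails are algebraic [4], we measure the width by probability, as in Ref. [7]:

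$$\mathcal P(\xi,t)=\int_0^{2\pi}\frac{d\beta}{2\pi}\sum_{|n|>\xi}|\langle n|U_\beta^t|0\rangle|^2 .$$

If $T/\pi$ is irrational, (2) and equidistribution give $\mathcal P$ a direct meaning. It is the probability that the map (1) itself changes the momentum by more than $\xi$, averaged over the initial states $|m\rangle$ with $|m|\le N$, as $N\to\infty$.

**Theorem.** *For every $0<\eta<1$ there is $K_0>0$ with the following property. If $K\le K_0$, $\kappa\ge1$ and*

$$\xi:=k\,\kappa^{14}K^{-\eta}\le 1/T,$$

*then for all integers $t\ge0$*

$$\mathcal P(\xi,t)\le K^{\eta/100}\ln(t+2).\tag{3}$$

Thus the packet stays within $\xi$ of its starting point, with probability tending to one, for all $t\le\exp(K^{-\eta/200})$. The same holds for its time average over such an interval.

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. The constants $C$ do not depend on the parameters.

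We say that $U_\beta$ has a *barrier* at $n_0$, of width $\ell$ and flux $\Phi$, if there is a bounded operator $A$ such that

- $A-1_{\hat n>n_0}$ has nonzero matrix elements only between states with $|n-n_0|\le\ell$;
- $\|[U_\beta,A]\|_1\le\Phi$.

The operator $A$ need not be a projection, or even self-adjoint.

**Lemma 1.** *Fix $\eta'>0$ and let $K$ be small enough. Let $M$ be an integer larger than an absolute constant, with $1\le\kappa\le M$. Let $r/q$ be irreducible, $q\ge2$, with partial quotients (integer part excluded) of sum at most $M$. Suppose that*

$$\nu:=q\sqrt K\le M^{-7}.$$

*Then $U_\beta$ has a barrier at $n_0=(\pi r/q-\beta)/T$, of width $K^{-\eta'}k/\nu$ and flux $C(\kappa/M)^{1/2}\ln^2M$.*

**Lemma 2.** *Let $\ell\ge1$ and $0<\Phi\le1$. Suppose that at each integer $m$ there is a barrier of width $\ell$ and flux $\Phi$, for all $\beta$ outside a set of probability at most $\delta$, which may depend on $m$. Then for $\xi\ge40\ell$*

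$$\mathcal P(\xi,t)\le C\big(\ell/\xi+\delta+\sqrt\Phi\big)\ln(t+2).$$

*Proof of the Theorem.* Put $\eta'=\eta/80$, $\lambda=K^{-\eta'}$, $M=\lceil\kappa\lambda^5\rceil$ and $Q=M^{-7}K^{-1/2}$. The hypothesis $\xi T\le1$ gives $Q^2\ge\lambda^{10}/2$.

For fixed $m$, the number $x=(Tm+\beta)/\pi$ is uniformly distributed mod 1. Discard those $\beta$ for which some convergent of $x$ with denominator at most $Q$ is followed by a partial quotient larger than $\lambda^2$. Their probability is at most $\sum_{q\le Q}2/(\lambda^2q)\le1/\lambda$.

For the remaining $\beta$, let $r/q$ be the last convergent with $q\le Q$. Then

$$q\ge Q/(2\lambda^2)\ge2,\qquad |x-r/q|\le2\lambda^2/Q^2,$$

and the partial quotients of $r/q$ sum to at most $C\lambda^2\ln Q\le M$.

Lemma 1 gives a barrier of flux at most $\lambda^{-2}$ and width at most $2\lambda^3kM^7$, at a distance at most $2\pi\lambda^2kM^{14}$ from $m$. This is a barrier at $m$ of width $\ell=8\lambda^2kM^{14}\le16\lambda^{-8}\xi$. Lemma 2 then yields $\mathcal P\le C\lambda^{-1}\ln(t+2)$, which implies (3). ∎

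## III. Mapping a resonance

In this section and the next we assume the hypotheses of Lemma 1, and set

$$R=M^2,\qquad L=3M^2,\qquad h=\nu^2/\kappa .$$

### A. The moving frame

Let $J_0=\pi r/q$. Up to a constant, $T\hat n^2/2+\beta\hat n=J_0\hat n+T(\hat n-n_0)^2/2$. Introduce

$$s=t/q,\qquad X=q(\theta-J_0t-\pi/2),$$

and write the wave function as $e^{in_0X/q}\phi$. Up to a time-dependent phase, the evolution is exactly

$$ih\,\partial_s\phi=\nu\Big[-\frac{h^2}2\partial_X^2+\sum_jv(X+\pi rj)\,\delta(s-j/q)\Big]\phi,\qquad v(X)=q|\sin(X/q)|.\tag{4}$$

Here $\phi$ is periodic in $X$ with period $2\pi q$, up to a constant phase.

Equation (4) is invariant under $s\to s+1$. It is also invariant under

$$(s,X)\to(s+s_1,X+\pi),\tag{5}$$

where $qs_1$ is an integer with $r\,qs_1\equiv-1\pmod q$. The circle thus consists of $2q$ equivalent cells, separated by kinks at $X\in\pi\mathbb Z$. Each kink acts once per unit of $s$.

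Fix a smooth even function $f$ equal to $|x|$ for $|x|\ge1$. Let $v_d$ be $v$ with each corner rounded on the scale $d$, so that $v_d(X)=q\sin(d\,f(X/d)/q)$ for $|X|\le d$. We call the intervals $|X-\pi j|\le\nu$ the *kink zones*.

Let $\mathcal V(s,X)$ be the sum in (4) with $v$ replaced by $v_\nu$, and let $\bar v(X)$ be its time average. Between the zones in $[0,\pi]$,

$$\bar v(X)=q\,\frac{\cos[(X-\pi/2)/q]}{\sin(\pi/2q)} .\tag{6}$$

Define $G_1,G_2$, of period 1 and mean zero in $s$, by $\partial_sG_1=\mathcal V-\bar v$ and $\partial_sG_2=G_1$. In this section primes on functions of $X$ denote $\partial_X$.

The function $v_\nu'$ has mean zero and uniformly bounded variation on its period $\pi q$. By the Denjoy–Koksma inequality and the Ostrowski expansion [13], its sums over at most $q$ steps of the rotation by $r/q$ are bounded by its variation times the sum of the partial quotients. Hence

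$$|G_1'|,\ |G_2'|\le CM .$$

For $j\ge2$, direct summation shows that the $j$-th derivatives of $G_1,G_2,\bar v$ are $O(1)$ outside the zones and $O(\nu^{1-j})$ inside.

### B. Averaging near the separatrix

Put

$$\mathcal E=\bar v(\pi/2)+\mu^2/2,\qquad w(X)=\sqrt{2(\mathcal E-\bar v)} .$$

This is the momentum of an averaged orbit passing just outside the separatrix. By (6), $w\asymp\mu+|X-\pi/2|$ on $[0,\pi]$. We choose $\mu$ by the *Talbot condition*

$$\int_0^\pi w^{-3}\,dX=\kappa/\pi .\tag{7}$$

The integral decreases continuously from $\infty$ to $0$ as $\mu$ grows. A solution therefore exists, and $\mu\asymp\kappa^{-1/2}$. In particular $M/w\le CR$.

Now define

$$S=\int_0^Xw\,dX-\nu G_1+\nu^2wG_2'-\nu\mathcal Es,$$

$$y=y_0(X)+\nu G_2'/w,\qquad y_0(X)=\frac1\nu\int_0^X\frac{dX}w .$$

A cell has length $\tau=y_0(\pi)$, with $C^{-1}\le\nu\tau\le C\ln M$. The symmetry (5) becomes $(s,y)\to(s+s_1,y+\tau)$.

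The substitution $\phi=e^{iS/h}\sqrt{y_X}\,u(s,y)$ is unitary. With $\hat p=-i\partial_y$, it turns (4) exactly into $i\partial_su=Hu$, where

$$H=\tfrac12(c\hat p+\hat pc)+\tfrac12\hat p\,a\,\hat p+V+\frac\kappa\nu\sum_j(v-v_\nu)(X+\pi rj)\,\delta(s-j/q)\tag{8}$$

and

$$a=\nu h\,y_X^2,\qquad c=y_s+\nu S'y_X=1+\nu^2\Big[\frac{(wG_2')'}w+S'\Big(\frac{G_2'}w\Big)'\Big],$$

$$V=\nu\kappa\Big[w(wG_2')'+\tfrac12\big(G_1'-\nu(wG_2')'\big)^2\Big]-\frac{\nu h}2\,\frac{(\sqrt{y_X})''}{\sqrt{y_X}} .$$

The first term of $V$ is the Hamilton–Jacobi residual $[S_s+\nu(S'^2/2+\mathcal V)]/h$.

Let $a_0(y)$ be $\nu/(\kappa w^2)$ evaluated at $X=y_0^{-1}(y)$, and let $\alpha(y)=\int_0^ya_0$. Condition (7) says that

$$\alpha(y-\tau)=\alpha(y)-1/\pi .\tag{9}$$

Outside the zones, $w'$ is bounded and $\partial_y=\nu w(1+O(\nu^2R))\partial_X$. Repeated application of $w\partial_X$ preserves the bounds on $w$, $1/w$, $w'$ and $G_i'$. Therefore

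$$a,a_0=O(\nu),\quad a-a_0=O(\nu^3R),\quad c-1=O(\nu^2R),\quad V=O(\nu\kappa R),\tag{10}$$

and *each $y$-derivative gains a factor $\nu$*.

For $|y|\le5L$ we have $w\asymp1$, and the zone lies in $|y|\le C$. Using the bounds inside the zone, we obtain on this interval

$$a,a_0=O(\nu/\kappa),\qquad c-1=O(\nu),\qquad V=O(\kappa),\tag{11}$$

with the same bounds for all $y$-derivatives.

### C. Removing a kink

Near $y=0$ we split the last two terms of (8) as $V_0+g+g^\sharp$:

- $g^\sharp$ is the kick $(\kappa/\nu)(v-v_{\nu/R})$, acting at integer $s$. It has size $O(\kappa/R)$ and support of length $O(1/R)$. Its $y$-derivative has variation $O(\kappa)$.
- $g$ is the kick $(\kappa/\nu)(v_{\nu/R}-v_\nu)$, plus $V$ times a fixed smooth cutoff equal to 1 on the zone.
- $V_0$ is the rest of $V$. It is $O(\nu\kappa R)$ with all its derivatives.

Define

$$\Theta(s,y)=\int_{-\infty}^sg(s',y-s+s')\,ds',$$

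so that $\Theta_s+\Theta_y=g$. Then $\Theta=0$ for $y<-C$, and $\Theta=b(y-s)$ for $y>C$, where $b$ has period 1. Moreover

$$|\partial_y^j\Theta|\le C_j\kappa R^{j-1}\quad(j\ge1),\qquad \int_0^1|b''|\le C\kappa .\tag{12}$$

The Fourier coefficients of $b$ satisfy $|b_m|\le C\kappa/m^2$.

The gauge change $u=e^{-i\Theta}\tilde u$ removes $g$. Apart from $g^\sharp$, the new Hamiltonian has the form of the first three terms of (8), with coefficients $a$ and

$$\tilde c=c-a\Theta_y,\qquad \tilde V=V_0-(c-1)\Theta_y+\tfrac12a\Theta_y^2 .$$

For $|y|\le5L$ and $j\ge0$,

$$|\partial_y^j(\tilde c-1)|\le C_j\nu R^j,\qquad |\partial_y^j\tilde V|\le C_j\nu\kappa R^{\max(j,1)} .\tag{13}$$

## IV. The quantum barrier

The normal form describes a wave moving at unit speed, with weak dispersion, through a row of phase gratings $e^{-ib}$. Each grating scatters it over about $\kappa$ diffraction orders. This is a version of the Kepler, or separatrix, map [14].

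Condition (7) places successive gratings one Talbot distance apart, which is the optical form of quantum resonance [15]. Each grating is then imaged on the next, with an offset depending on the quasi-energy. Their kicks largely cancel, as in the linear rotator [16]. We now turn this picture into an estimate.

### A. Trace norm estimates

We write the kernel of an operator between the points $y$ and $y-z$ as $W(y,z)$. All kernels below have range $|z|\le L\ll\tau$, so each cell can be treated on the line.

Call $W$ a *bump of height* $\Gamma$ if, for each $y$, it is supported in a $z$-interval of length $2/R$, it is bounded by $\Gamma$, and each derivative costs at most a factor $CR$. Only a bounded number of derivatives enter the estimates of Secs. IV A–D.

**(i)** If $W$ vanishes for $y$ outside an interval $I$, then

$$\|W\|_1\le C\sqrt{R|I|}\,\big(\|W\|_2+\|\hat pW\|_2/R\big).$$

Indeed, $W$ is the product of the Hilbert–Schmidt operators $1_I(1+i\hat p/R)^{-1}$ and $(1+i\hat p/R)W$. In particular, a bump restricted to $y\in I$, with $|I|\ge1/R$, has trace norm at most $C\Gamma|I|$. A sum of $M$ disjoint bumps has trace norm at most $C\Gamma\sqrt M\,|I|$.

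**(ii)** Fix an even $\rho\in C_c^\infty(-1,1)$ equal to 1 near 0. Let $\Pi$ be the convolution operator with kernel

$$\Pi(z)=\frac i{2\pi}\,\frac{\rho(Rz)}{z+i0}.$$

It is an average of the projections $1_{\hat p>p}$ with an integrable weight. Peller's theorem [17] bounds $\|[f,1_{\hat p>0}]\|_1$ by

$$C\int_0^\infty\|f(\cdot+x)-2f+f(\cdot-x)\|_{L^1}\,x^{-2}dx .$$

The $L^1$ norm here is at most $\min(4\|f\|_{L^1},\,x^2\,\mathrm{Var}f')$. Hence, for compactly supported $f$,

$$\|[f,\Pi]\|_1\le C\big(\|f\|_{L^1}\mathrm{Var}f'\big)^{1/2}.$$

**(iii)** Let $\sigma(y)$ be a smooth step, rising from 0 to 1 on $[2L,3L]$, with $|\sigma^{(j)}|\le C_jL^{-j}$. For $0<|m|\le M$ put

$$\omega=2\pi m,\qquad \mathcal T_m=e^{i\omega(s_1-\tau)}e^{2im\hat p}.$$

Let $f$ be a polynomial with $|f(e^{ix})|\le C\min(M,1/|x|)$ for $|x|\le\pi$. If $W$ is a bump of height $\Gamma$ supported in $|z|\le1/R$, then

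$$\|\sigma'Wf(\mathcal T_m)\|_1\le C\Gamma\ln M .$$

To prove this, write the operator as

$$\sigma'\cdot W(1+\hat p^2/R^2)\cdot1_{[L,4L]}G(\hat p),\qquad G(\hat p)=(1+\hat p^2/R^2)^{-1}f(\mathcal T_m).$$

The first two factors have norms $O(1/L)$ and $O(\Gamma/R)$. By the Birman–Solomyak estimate [18], the last has trace norm at most $C\sum_J\sup_J|G|$, where the $J$ are consecutive intervals of length $1/L$. On each $J$ the phase of $\mathcal T_m$ varies by at most $1/M$. The sum is therefore $O(LR\ln M)$, as required.

### B. Construction

For $0<|m|\le M$ let

$$F_m(z)=(e^{-i\omega z}-1)\Pi(z).$$

Then $b_mF_m$ is a bump of height $C\kappa/|m|$. Define

$$Z_m=-ib_m\,\zeta(\mathcal T_m)F_m,\qquad \zeta(x)=\sum_{j=0}^{M-1}(1-j/M)x^j .$$

Here $\mathcal T_m$ shifts the argument of $F_m$ by $2m$ and multiplies by a phase, so $Z_m$ consists of $M$ disjoint bumps. Note that

$$(1-x)\zeta(x)=1-\frac1M\sum_{j=1}^Mx^j .\tag{14}$$

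Both $\zeta$ and $\sum_{j=1}^Mx^j$ satisfy the hypothesis of (iii).

For $|y|\le\tau$ set

$$B(s,y,z)=\sum_{0<|m|\le M}e^{i\omega(y-s)-i\omega^2\alpha(y)/2}\,Z_m\big(z-\omega\alpha(y)\big),\tag{15}$$

$$A_0=e^{-i\Theta}(\Pi+B)e^{i\Theta},\qquad \chi_0(y)=\sigma(y+\tau)-\sigma(y).$$

Since $|\alpha|\le1/\pi$, the $m$-th term of $B$ has range $|z|\le2|m|M+1\le L$.

Let $A_j$ and $\chi_j$ be the images of $A_0$ and $\chi_0$ under $j$ applications of (5). The $\chi_j$ sum to one, and each patch contains one kink. Our candidate is

$$A(s)=\sum_j\chi_jA_j .$$

It has period 1 in $s$. Since $2qs_1$ is an integer, it is well defined on the circle.

We must estimate $\mathcal DA=\partial_sA+i[H,A]$. We leave out $g^\sharp$ until Sec. IV E. With $\sigma_j(y)=\sigma(y-j\tau)$,

$$\mathcal DA=\sum_j\chi_j\,\mathcal DA_j+\sum_ji[H,\sigma_j](A_{j+1}-A_j).\tag{16}$$

By symmetry it suffices to treat $j=0$.

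### C. Errors inside a cell

In the gauge of Sec. III C we have to compute $\mathcal D(\Pi+B)$ with the coefficients $\tilde c,a,\tilde V$. We drop the tildes. If the subscript $-$ denotes evaluation at $y-z$, then

$$\begin{aligned}\mathcal DW={}&W_s+cW_y+(c-c_-)W_z+\tfrac12(c_y+c_{y-})W+i(V-V_-)W\\&-\tfrac i2\big[a(W_{yy}+2W_{yz})+(a-a_-)W_{zz}+a_yW_y+(a_y+a_{y-})W_z\big].\end{aligned}\tag{17}$$

We divide the support of $\chi_0$ into the *far part* $y\le-2L$, where (10) applies, and the *near part* $-2L\le y\le3L$, where (11) and (13) apply.

**The step $\Pi$.** The singular terms of (17) involving $c$ combine into $(z+i0)^{-1}$ times

$$\tfrac12(c_y+c_{y-})-(c-c_-)/z .$$

Those involving $a$ combine into $(z+i0)^{-2}$ times the same expression for $a$. This expression vanishes to second order at $z=0$, and $V-V_-$ vanishes to first order. Hence $\mathcal D\Pi$ is a smooth bump.

Its height is $O(\nu^2R^2)$ in the far part and $O(\nu R^2)$ in the near part. By (i), its trace norm is at most

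$$C(\nu^2R^2\tau+\nu R^2L)\le C/M .$$

**The correction $B$, far part.** Let $W$ be the $m$-th term of (15), and put $\mathcal L=-i\omega^2/2-\omega\partial_z$. Then

$$W_s=-i\omega W,\qquad W_y=i\omega W+a_0\mathcal LW .$$

Thus $W_s+W_y=a_0\mathcal LW$. The terms of $-\frac i2a(W_{yy}+2W_{yz})$ that contain no $a_0$ equal $-a\mathcal LW$. These two contributions cancel up to $(a_0-a)\mathcal LW$.

In what remains, $\partial_z$ costs $R$, $\mathcal L$ costs $|m|R$, and $|z|\le3|m|M$. By (10), the remaining terms multiply the height of $W$ by the following factors, up to constants.

| Term | Factor |
|---|---|
| $(a-a_-)W_{zz}$ | $\nu^2\lvert m\rvert MR^2$ |
| $(V-V_-)W$ | $\nu^2\kappa\lvert m\rvert MR$ |
| $(c-c_-)W_z$ | $\nu^3\lvert m\rvert MR^2$ |
| all other terms | $\nu^2\lvert m\rvert R^2$ |

Consequently $\mathcal DB=\sum_me^{2\pi imy}Y_m(y,z)$, where each $Y_m$ consists of $M$ disjoint bumps of height $C\nu^2\kappa MR^2$. Since $\nu MR\le1$, a $y$-derivative of $Y_m$ at fixed $z$ costs only a constant.

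On a unit interval $I$, write $Y_m$ as its value at the left end plus the integral of $\partial_yY_m$. Minkowski's inequality and Parseval's identity give

$$\int_I\Big\|\sum_me^{2\pi imy}Y_m\Big\|_{L^2_z}^2dy\le C\sum_m\sup_{y\in I}\big(\|Y_m\|_{L^2_z}^2+\|\partial_yY_m\|_{L^2_z}^2\big)\le C\,\frac{(\nu^2\kappa M^2R^2)^2}{R} .$$

The same estimate holds for $\hat p\,\mathcal DB/R$. By (i), the trace norm of the far part is at most

$$C\tau\nu^2\kappa M^2R^2\le C(\kappa/M)\ln M .$$

**The correction $B$, near part.** Here we use only $W_s+W_y=a_0\mathcal LW$. By (11), (13) and $\kappa^2\le R$, this term and all the others in (17) multiply the height by at most $C\nu R^2/\kappa$.

The $m$-th term of $\mathcal DB$ thus consists of $M$ bumps of height $C\nu R^2/|m|$. By (i), the total trace norm is at most

$$CL\,\nu R^2\sqrt M\ln M\le CM^{-1/2}\ln M .$$

### D. Errors at a junction

On $2L\le y\le3L$, the difference $\Delta=A_0-A_1$ has a smooth kernel. It is a sum of bumps whose heights add up to $O(\kappa M\ln M)$.

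We have $i[H,\sigma]=c\sigma'+\frac12(a\sigma'\hat p+\hat p\,a\sigma')$. The terms containing $a$ contribute $O(\nu RM\ln M)$. It remains to estimate $\|\sigma'\Delta\|_1$.

On the junction $|\alpha|\le C\nu L/\kappa$. Setting $\alpha(y)=0$ changes each bump by a relative amount $O(MR|\alpha|)$. This costs $O(\nu M^6\ln M)=O(M^{-1}\ln M)$ in total.

After this replacement the Talbot condition enters. By (9), $\alpha(y-\tau)$ becomes $-1/\pi$, and $\omega^2/2\pi$ is a multiple of $2\pi$. Therefore, with $b=b(y-s)$,

$$A_0=e^{-ib}(\Pi+B)e^{ib},\qquad B=\sum_me^{i\omega(y-s)}Z_m,\qquad A_1=\Pi+\sum_me^{i\omega(y-s)}\mathcal T_mZ_m .$$

Let $b^>$ be the part of $b$ with harmonics $|m|>M$. We use

$$-i[b-b^>,\Pi]=i\sum_mb_me^{i\omega(y-s)}F_m$$

and (14). We also use the fact that *$\mathcal T_m$ commutes with $e^{ib}$*, because it is a translation by an integer, up to a phase. This gives

$$\begin{aligned}\Delta={}&\big(e^{-ib}\Pi e^{ib}-\Pi+i[b,\Pi]\big)-i[b^>,\Pi]\\&+\frac iM\sum_mb_me^{i\omega(y-s)}F_m\sum_{j=1}^M\mathcal T_m^j\\&-i\sum_mb_me^{i\omega(y-s)}\big(e^{-ib}F_me^{ib}-F_m\big)\zeta(\mathcal T_m),\end{aligned}$$

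where $F_m$ now stands for the convolution operator. After multiplication by $\sigma'$, the four terms are bounded as follows.

1. By (12), the first is a bump of height $C\kappa^2/R$. It contributes $C\kappa^2/R$.
2. Jackson's inequality and the Lebesgue constant give, per period, $\|b^>\|_{L^1}\le C\kappa M^{-2}\ln M$ and $\|(b^>)''\|_{L^1}\le C\kappa\ln M$. Apply (ii) to $b^>$ times a smooth cutoff that equals 1 on $[L,4L]$ and is supported in $[0,5L]$. The contribution is $C(\kappa/M)\ln M$.
3. By (iii), the third contributes $C(\kappa/M)\ln^2M$.
4. By (12), $b_m(e^{-ib}F_me^{ib}-F_m)$ is a bump of height $C\kappa^2/(R|m|)$. By (iii), the fourth contributes $C(\kappa^2/R)\ln^2M$.

### E. Return to the map

Only the kick $g^\sharp$ is left. It changes $A$ by at most $\|[g^\sharp,\Pi+B]\|_1$ in trace norm, once per cell and per unit of $s$.

By (ii), $\|[g^\sharp,\Pi]\|_1\le C\kappa/R$. In $g^\sharp B$ and $Bg^\sharp$, each bump of $B$ is restricted to a $y$-interval of length $O(1/R)$. By (i), these products have trace norm $O(\kappa^2R^{-2}M\ln M)$.

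Collecting all the terms, the total error per cell and per unit of $s$ is at most

$$\Phi_0=C(\kappa/M)^{1/2}\ln^2M .$$

Let $A^{(j)}$ be $A(s)$ just before the $j$-th kick, transformed back to the variable $\theta$. After $2q$ kicks the frame has turned by $2\pi r$, so $A^{(2q)}=A^{(0)}$. Duhamel's formula gives

$$\sum_{j=0}^{2q-1}\|U_\beta A^{(j)}U_\beta^*-A^{(j+1)}\|_1\le4q\,\Phi_0 .$$

The mean $\bar A$ of these $2q$ operators therefore satisfies $\|[U_\beta,\bar A]\|_1\le2\Phi_0$.

Finally we check the width. Multiplication by phases and the unitary change of variable preserve the diagonal singularity of $\Pi$. Hence the kernel of $\bar A-1_{\hat n>n_0}$ is $e^{in_0(\theta-\theta')}$ times a smooth function.

Each $\theta$-derivative of this function costs at most $Ck/\nu$. Indeed, the phase $S/h$ contributes $Cq/h=Ck/\nu$, and the dependence through $y$ contributes $CRq\,y_X\le CRk/\sqrt\kappa\le Ck/\nu$. All amplitudes are bounded by a fixed power of $1/K$. Integrating by parts, we get for every $j$

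$$|\langle n|\bar A-1_{\hat n>n_0}|n'\rangle|\le C_jK^{-C}\left(\frac{k/\nu}{\max(|n-n_0|,|n'-n_0|)}\right)^j .$$

Delete the matrix elements for which the maximum exceeds $K^{-\eta'}k/\nu$. For large $j$ and small $K$, this changes $\bar A$ by at most $K\le M^{-14}$ in trace norm. Lemma 1 is proved. ∎

## V. From barriers to localization

We now prove Lemma 2. The idea is the one behind the flux criterion [8]: regions coupled by less than one quantum do not mix, unless their levels nearly coincide. As in localization proofs [10,11], we exclude coincidences by varying a parameter. We write $U$ for $U_\beta$ and $\mathbb E$ for the mean over $\beta$, and put $\gamma=\ell/\xi+\delta+\sqrt\Phi$.

### A. Closing a block

Let $\Lambda$ be an interval of $N\ge\lfloor\xi\rfloor$ momenta, with projection $P_\Lambda$. Put $Y=P_\Lambda UP_\Lambda$ and write its polar decomposition as $Y=U_\Lambda|Y|$, with $U_\Lambda$ unitary on $\Lambda$. We may take $U_\Lambda(\beta)=e^{-i\beta\hat n}U_\Lambda(0)$.

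With probability at least $1-2\delta$, there are barriers at the two sites lying $\lceil\ell\rceil+1$ steps inside the ends of $\Lambda$. Their difference $A$ satisfies

$$A=P_\Lambda AP_\Lambda,\qquad \|[U,A]\|_1\le2\Phi,$$

and it acts as the identity on all but $C\ell$ of the states in $\Lambda$. We have

$$(1-P_\Lambda)UA=(1-P_\Lambda)[U,A],$$

$$U_\Lambda-Y=U_\Lambda(1+|Y|)^{-1}P_\Lambda U^*(1-P_\Lambda)UP_\Lambda .$$

These identities give $\|U_\Lambda A-AU\|_1\le6\Phi$. Telescoping yields $\|(U^t-U_\Lambda^t)A\|_1\le8t\Phi$. Using the trivial bound on the exceptional set, we obtain

$$\mathbb E\,\|(U^t-U_\Lambda^t)P_\Lambda\|_2^2\le C(\ell+t\Phi+\delta N).\tag{18}$$

Let $\varphi_j$ be the eigenphases of $U_\Lambda$, and let $\mu_j$ be the spectral measures of its eigenvectors with respect to $U$. The squared norm in (18) equals

$$\sum_j\int|e^{it\varphi}-e^{it\varphi_j}|^2\,d\mu_j(\varphi).$$

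Average over $1\le t\le t_0=\lceil N/\sqrt\Phi\rceil$. The averaged integrand is at least 1 when the distance $|\varphi-\varphi_j|$ on the circle exceeds $2\pi/t_0$. Hence

$$\mathbb E\sum_j\mu_j\{|\varphi-\varphi_j|>2\pi/t_0\}\le C\gamma N .\tag{19}$$

### B. Separating two blocks

Let $\Lambda',\Lambda''$ be adjacent intervals of $N$ sites each. For $t\ne0$, the traces of $U_{\Lambda'}^t$ and $U_{\Lambda''}^t$ are trigonometric polynomials in $\beta$ with disjoint sets of frequencies. They are therefore orthogonal.

It follows that the Fejér kernel of order $\lfloor t_0/4\rfloor$, summed over all differences $\varphi_i'-\varphi_j''$, has mean $N^2$. This kernel is nonnegative, and it is at least $t_0/C$ on $[-4\pi/t_0,4\pi/t_0]$. So the mean number of pairs with $|\varphi_i'-\varphi_j''|\le4\pi/t_0$ is at most $CN^2/t_0\le C\gamma N$.

Let $\Omega$ be the spectral projection of $U$ on the $2\pi/t_0$-neighborhood of the spectrum of $U_{\Lambda'}$. The pair count and (19), applied to both blocks, give

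$$\mathbb E\,\big[\mathrm{Tr}\,P_{\Lambda'}(1-\Omega)+\mathrm{Tr}\,P_{\Lambda''}\Omega\big]\le C\gamma N .\tag{20}$$

Thus a projection that is exactly conserved distinguishes the two blocks.

### C. Iteration

Take $d=\lceil\log_2(t+2)\rceil$ and an interval $\Lambda$ of $N=2^d\lfloor\xi\rfloor\ge t$ sites. Bisect it $d$ times, and let $P_i$ project on the resulting intervals of $\lfloor\xi\rfloor$ sites.

For each bisection choose $\Omega$ as in (20). Let $\Omega_i$ be the product of the factors $\Omega$ or $1-\Omega$ along the branch leading to the $i$-th interval. The $\Omega_i$ are mutually orthogonal, sum to 1, and commute with $U$.

Summing (20) over all bisections, we find that $\Sigma=\sum_i\|(1-\Omega_i)P_i\|_2^2$ satisfies

$$\mathbb E\,\Sigma\le Cd\gamma N .$$

Inserting $\Omega_i+(1-\Omega_i)$ next to $P_i$ gives

$$\sum_{i\ne j}\|P_jU^tP_i\|_2^2\le2\Sigma+2\sum_{i\ne j}\|P_j\Omega_i\|_2^2=4\Sigma .$$

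By (18), we also have $\mathbb E\|(1-P_\Lambda)U^tP_\Lambda\|_2^2\le C\gamma N$.

A change of momentum by more than $\xi$ takes a state out of its interval. By (2), each of the $N$ initial sites has the same mean probability $\mathcal P(\xi,t)$ of such a change. Hence $N\mathcal P\le Cd\gamma N$, which proves Lemma 2. ∎

## VI. Borders for the stadium

In billiard variables, $\kappa=4\epsilon^{3/2}\sqrt{2E}$, and the largest angular momentum is $l_{\max}=\sqrt{2E}=2/T$. The length in the Theorem occupies the fraction

$$\xi/l_{\max}=\tfrac12K^{1-\eta}\kappa^{14}\asymp\epsilon^{22-\eta}E^7$$

of the available range. For every small $\eta_1>0$, we can choose $\eta$ so that this fraction tends to zero throughout

$$\epsilon^{-3}\le E\le\epsilon^{-22/7+\eta_1}.$$

Up to the same arbitrarily small loss, this is the range $T^{-1/3}\le k\ll T^{-4/11}$.

At its upper end the number of open channels is almost $\epsilon^{-1/14}$. The map nevertheless remains localized for times exceeding every power of $1/\epsilon$, whereas the classical ergodic time is of order $\epsilon^{-5/2}$ [3,4]. On the question left open in Ref. [4], we conclude that the map does not delocalize at the cantori border. Beyond it, the width of a typical packet grows at most as a power of the flux.

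In terms of the diffusion rate, the length in the Theorem is of order $D\kappa^{13}K^{-\eta}$. The first kick alone spreads a packet over $|n|\sim k$, so the factor $k$ cannot be improved. When $\kappa$ grows more slowly than every power of $1/K$, the bound is $k^{1+o(1)}=D^{1+o(1)}$, which agrees with the exponent in the law $\xi\simeq D$. For $\kappa\le K^{-1/28+\eta_1}$ it is also much smaller than the width $\sqrt{k/T}$. That width is therefore special to atypical initial states, as anticipated in Refs. [6,7].

Several questions remain open. The expected exponent of $\kappa$ is 1 rather than 14, and it would give the ergodic border $E\sim\epsilon^{-5}$. The Theorem concerns typical initial momenta, and says nothing about the particular state $n=0$, $\beta=0$ used in the simulations of Ref. [4]. It covers stretched exponential times, not all times. Finally, it is a statement about the map (1), and its extension to the Helmholtz equation in the billiard is not proved here.
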